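# The $L^p$ spectrum of the double layer operator on wedges, polyhedral cones and polyhedra in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfekt computed the spectrum of the double layer operator on a three-dimensional wedge, in weighted $L^2$ spaces and in the energy space. We determine the spectrum in weighted $L^p$ spaces, $1<p<\infty$, for every polyhedral cone in every dimension. We deduce the $L^p$ essential spectrum of every curvilinear polyhedron. As a consequence, Kenig's spectral radius conjecture holds for Lipschitz polyhedra in all dimensions. Without the Lipschitz assumption, we find a topological condition that is necessary and sufficient for its conclusion. For the wedge itself we determine the point spectrum and the energy-space operator up to unitary equivalence, settling two questions left open by Perfekt.

## 1. Introduction

For an open set $\Omega\subset\mathbb R^n$ with outward normal $N$, let
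$$
Df(x)=D_\Omega f(x)=\frac{2}{|S^{n-1}|}\int_{\partial\Omega}\frac{(y-x)\cdot N(y)}{|x-y|^n}f(y)\,d\sigma(y),\qquad x\in\partial\Omega .
$$
A prime on an operator denotes its transpose, acting on the dual space. Thus $D'$ is the operator $\mathbb K$ of [P], and the transmission problem with permittivity $\epsilon$ reduces to inverting $D'-\frac{1+\epsilon}{1-\epsilon}$. We write $\sigma_{\rm ess}$ for the Fredholm essential spectrum and $r_{\rm ess}$ for its radius. Throughout, $1<p<\infty$.

### 1.1 Previous results

*Wedges.* Perfekt [P] computed the spectrum for a wedge in $\mathbb R^3$ on power-weighted $L^2$ spaces and on the energy space $\mathcal E\simeq\dot H^{-1/2}$. He left open whether $D'$ has real eigenvalues on $L^2$. He also left open whether its realisations on $\mathcal E$ and on $L^2(r\,d\sigma)$ are unitarily equivalent, where $r$ is the distance to the edge. For the right angle and $p<3/2$, Fabes, Jodeit and Lewis [FJL] had shown that $D\pm I$ has infinite-dimensional kernel on $L^p$.

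*Polyhedra.* In $\mathbb R^3$, invertibility of $I+D$ was studied by Elschner [E], Rathsfeld [R], and Grachev and Maz'ya (see [Ma]). De León-Contreras and Perfekt [LP] determined the energy-space essential spectrum of Lipschitz polyhedra in $\mathbb R^3$. In weighted $L^2$ spaces they could describe the non-real spectrum only in part. Chandler-Wilde, Hagger, Perfekt and Virtanen [CHPV] reduced the $L^2$ essential spectrum of locally dilation-invariant Lipschitz boundaries to the spectra of Floquet fibres. These fibres are not compact when edges are present.

*Spectral radius.* In our normalisation, Kenig's conjecture [K, Problem 3.2.12] says that $r_{\rm ess}(D;L^2)<1$ for bounded Lipschitz domains; see [CHPV] for this formulation. Colbrook and Sadeghi [CS] recently disproved it in every dimension. It holds for convex domains [FSS] and for domains of small Lipschitz character [Mi]. For general Lipschitz polyhedra it was known in dimensions up to three [E], including curvilinear ones [CHPV]. Verchota and Vogel [VV] solved the Neumann problem for polyhedra in $\mathbb R^4$ with manifold boundary, by a method that they note is unavailable in higher dimensions.

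### 1.2 New results

A *polyhedral cone* is a set $\emptyset\ne C\ne\mathbb R^m$ that is the interior of a finite union of closed, $m$-dimensional, convex polyhedral cones with vertex $0$. It need not be convex, Lipschitz or connected.

For $m\ge2$ let $\gamma=\partial C\cap S^{m-1}$, with its $(m-2)$-dimensional measure. For $|\operatorname{Re}\nu|<m/2$, let $H(\nu)=H(-\nu)$ be the operator on $L^p(\gamma)$ with kernel
$$
-\frac{2\,\omega\cdot N(\omega')}{|S^{m-1}|}\int_{\mathbb R}\frac{e^{\nu t}\,dt}{(2\cosh t-2\,\omega\cdot\omega')^{m/2}}. \tag{1}
$$
This is the action of $D_C$ on functions homogeneous of degree $-\frac{m-2}2-\nu$. Put
$$
\begin{aligned}
\Lambda_p(C,\beta)&=\{\text{eigenvalues of }H(\nu):\ \operatorname{Re}\nu=\beta\},\\
\widehat\Lambda_p(C,\beta)&=\{\text{eigenvalues of }H(\nu):\ |\operatorname{Re}\nu|\le|\beta|\}.
\end{aligned}
$$

The tangent cone of $C$ at $\omega\in\gamma$ is $C^\omega\times\mathbb R\omega$, for a polyhedral cone $C^\omega\subset\omega^\perp$. Set $\Sigma_p(C)=\{0\}$ if $m=1$. For $m\ge2$ define recursively
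$$
E_p(C)=\bigcup_{\omega\in\gamma}\Sigma_p(C^\omega),\qquad
\Sigma_p(C)=E_p(C)\cup\widehat\Lambda_p(C,\beta_m),\qquad
\beta_m=\frac{m-1}p-\frac{m-2}2 .
$$

**Theorem 1.** *Let $C\subset\mathbb R^m$ be a polyhedral cone, $m\ge2$, and let $\Omega=C\times\mathbb R^k$, $k\ge0$. Let $r$ be the distance to $\{0\}\times\mathbb R^k$. Suppose that*
$$\beta=\frac{m-1+a}{p}-\frac{m-2}2\quad\text{satisfies}\quad|\beta|<\frac m2 .$$
*Then $D$ is bounded on $L^p(\partial\Omega,r^ad\sigma)$, and*
$$
\sigma(D)=\sigma_{\rm ess}(D)=\begin{cases}E_p(C)\cup\Lambda_p(C,\beta),&k=0,\\ E_p(C)\cup\widehat\Lambda_p(C,\beta),&k\ge1.\end{cases}
$$
*Let $k\ge1$ and $\lambda\notin E_p(C)$. Then $\lambda$ is an eigenvalue of $D$ if and only if it is an eigenvalue of some $H(\nu)$ with $|\operatorname{Re}\nu|<\beta$. The same holds for $D'$ with $-\beta$ in place of $\beta$. All eigenvalues of $D$ and $D'$ have infinite multiplicity.*

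The case $m=2$, $k=1$, $p=2$ of the spectral formula is the one in [P]. For the wedge we obtain the following more precise picture.

**Theorem 2.** *Let $C$ be a plane sector of angle $\alpha\in(0,2\pi)\setminus\{\pi\}$, let $k\ge1$, and let $\beta=(1+a)/p\in(-1,1)$. Put $h_\alpha(\nu)=\sin((\pi-\alpha)\nu)/\sin(\pi\nu)$.*

*(a) On $L^p(r^ad\sigma)$ we have $\|D\|=|h_\alpha(\beta)|$ and*
$$\sigma(D)=\sigma_{\rm ess}(D)=\{0\}\cup\{\pm h_\alpha(\nu):|\operatorname{Re}\nu|\le|\beta|\}.$$

*(b) The point spectrum of $D$ is $\{\pm h_\alpha(\nu):|\operatorname{Re}\nu|<\beta\}$, and that of $D'$ is $\{\pm h_\alpha(\nu):|\operatorname{Re}\nu|<-\beta\}$. In particular, $D'$ has no eigenvalues on $L^2(d\sigma)$.*

*(c) For $k=1$, the realisations of $D'$ on $\mathcal E$ and on $L^2(r\,d\sigma)$ are both unitarily equivalent to multiplication by $t$ on $L^2([-c,c],dt;\ell^2)$, where $c=|1-\alpha/\pi|$. In particular, their spectra are purely absolutely continuous.*

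A bounded open set $\Omega\subset\mathbb R^n$ is a *curvilinear polyhedron* if, for each $x\in\partial\Omega$, there are a polyhedral cone $\Omega_x$ and a $C^{1,\theta}$ diffeomorphism $\Psi$ ($0<\theta\le1$) defined on a ball $B$ about $0$, such that
$$\Psi(0)=x,\qquad \Psi'(0)=I,\qquad \Psi(\Omega_x\cap B)=\Omega\cap\Psi(B).$$
After a rotation, $\Omega_x=C_x\times\mathbb R^{n-m(x)}$, where $C_x\subset\mathbb R^{m(x)}$ and $m(x)$ is minimal. We use the same notation for the tangent cones of a polyhedral cone.

**Theorem 3.** *For every curvilinear polyhedron,*
$$\sigma_{\rm ess}(D;L^p(\partial\Omega))=\bigcup_{x\in\partial\Omega}\sigma(D_{\Omega_x};L^p(\partial\Omega_x)),$$
*and each set on the right is given by Theorem 1.*

For example, suppose that $n\ge3$ and the only singularities are curved edges of variable angle $\alpha(x)$. Then the essential spectrum is $\{0\}\cup\bigcup_x\{\pm h_{\alpha(x)}(\nu):|\operatorname{Re}\nu|\le1/p\}$.

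Consider the following condition.

> $(M_j)$ Whenever $m(x)\le j$, both $\Omega_x$ and $\mathbb R^n\setminus\overline{\Omega_x}$ are connected.

It holds for all $j$ if $\partial\Omega$ is a topological manifold, in particular if $\Omega$ is Lipschitz. Indeed, $\partial\Omega_x\cap S^{n-1}$ then has the homology of $S^{n-2}$, so its complement in $S^{n-1}$ has two components by Alexander duality.

**Theorem 4.** *Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a curvilinear polyhedron.*

*(a) $r_{\rm ess}(D;L^2)<1$ if and only if $(M_3)$ holds.*

*(b) For $2<p<\infty$, $r_{\rm ess}(D;L^p)<1$ if and only if $(M_2)$ holds.*

*(c) Suppose that $(M_3)$ holds and that $\Omega$ and $\mathbb R^n\setminus\overline\Omega$ are connected. Then for $1<q\le2$, $D'$ has spectral radius less than $1$ on the mean-zero subspace $L^q_0(\partial\Omega)$.*

By (c), the integral equation $(I-D')f=2g$ of the Neumann problem is solved by its Neumann series, in every dimension.

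### 1.3 Method

The analysis in [P] uses the Plancherel theorem of the $ax+b$ group. We use instead that, after conjugation by a power of $r$, $D$ commutes with *all* isometries of the hyperbolic space $\mathbb H^{k+1}$. This gives a symbol calculus valid in $L^p$, and an induction on $m$ then handles the singularities of $\gamma$.

Several ingredients are classical. The symmetry underlies the Kontorovich–Lebedev separation of variables in a wedge. That $L^p$ spectra on hyperbolic space fill out images of strips is well known [T]. Strips free of singular exponents are familiar from elliptic edge problems [MR]. Section 2 follows the localisation and deformation arguments of [E, Mi, CHPV], and Lemma 12 is Kellogg's energy argument on a sphere.

## 2. Localisation

In this section $\Omega$ is a polyhedral cone or a curvilinear polyhedron.

**Lemma 5.** *The absolute value of the kernel of $D$ defines a bounded operator on $L^p(\partial\Omega)$. If $D^\Psi$ is the pull-back of $D$ by a chart at $x$, then*
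$$\|1_{|y|<\rho}(D^\Psi-D_{\Omega_x})1_{|y|<\rho}\|=O(\rho^\theta).$$

*Proof.* The boundary of a cone lies in finitely many hyperplanes. The kernel vanishes when both points lie in the same one. Between two distinct hyperplanes, its absolute value is the Poisson kernel of one evaluated on the other. Surface measure on a hyperplane is a Carleson measure for any half-space, so Carleson's theorem gives boundedness.

In a chart, $N\,d\sigma$ pulls back to $\det\Psi'(y)\,\Psi'(y)^{-T}N(y)\,d\sigma(y)$. Moreover
$$\Psi'(y)^{-1}(\Psi (y)-\Psi (y'))=y-y'+O(|y-y'|^{1+\theta}).$$
So for $|y|,|y'|<\rho$ the kernels satisfy
$$|D^\Psi(y',y)-D_{\Omega_x}(y',y)|\le c\rho^\theta|D_{\Omega_x}(y',y)|+c|y-y'|^{1+\theta-n}.$$
The remaining assertions follow. ∎

**Lemma 6.** *Let $V\subset\partial\Omega$ be bounded and relatively open, and let $D_V=1_VD1_V$ on $L^p(V)$.*

*(a) If $x\in V$ and $\lambda\in\sigma(D_{\Omega_x})$, there are unit vectors $f_j$, with supports shrinking to $x$, such that $(D_V-\lambda)f_j\to0$ in $L^p(V)$, or else such that $(D_V'-\lambda)f_j\to0$ in $L^{p'}(V)$.*

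*(b) Let $Z\subset V$ be compact, with $\lambda\notin\sigma(D_{\Omega_x})$ for all $x\in Z$. Then there are a compact set $Z_1\subset V$, a bounded operator $P=1_{Z_1}P1_{Z_1}$, and a bounded function $\psi$ with $\psi\ge1$ on $Z$, such that $P(D_V-\lambda)-\psi$ and $(D_V-\lambda)P-\psi$ are compact.*

*Proof.* (a) Either $D_{\Omega_x}-\lambda$ or its transpose is not bounded below. In the first case choose a compactly supported unit vector $f$ with $\|(D_{\Omega_x}-\lambda)f\|<\varepsilon$. The dilates $f_t=t^{(n-1)/p}f(t\,\cdot)$ have the same property. Transport them to $\partial\Omega$ by $\Psi$.

On $\Psi(\{|y|<\rho\})$ the residual is $O(\varepsilon+\rho^\theta)$, by Lemma 5. On the rest of $V$ it is $O_\rho(\|f_t\|_1)$, which tends to $0$ as $t\to\infty$. The second case is identical, with a Jacobian factor in the transport.

(b) Fix $x\in Z$. For small $\rho$, the operator
$$T=D_{\Omega_x}+1_{|y|<\rho}(D^\Psi-D_{\Omega_x})1_{|y|<\rho}$$
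has $T-\lambda$ invertible. Use $\Psi$ to identify $U=\partial\Omega_x\cap\{|y|<\rho\}$ with a neighbourhood of $x$ in $V$. Then $T$ and $D_V$ have the same kernel on $U\times U$.

If $\chi$ is Lipschitz with compact support in $U$, then $\chi D_V-T\chi$ and $D_V\chi-\chi T$ are compact. Indeed, on $U\times U$ their kernels are $O(|y-y'|^{2-n})$, hence weakly singular. Elsewhere one variable lies in $\operatorname{supp}\chi$, and the kernel is $O((1+|\cdot|)^{1-n})$ in the other. This part is dominated by an element of $L^p\otimes L^{p'}$, so it is compact too.

Choose finitely many such pairs $T_j,\chi_j$, with $\chi_j$ real and $\psi=\sum\chi_j^2\ge1$ on $Z$. Take $P=\sum\chi_j(T_j-\lambda)^{-1}\chi_j$. ∎

Taking $V=Z=\partial\Omega$ proves the formula in **Theorem 3**, since the vectors in (a) tend weakly to zero.

## 3. Convolution on hyperbolic space

Let $\Omega=C\times\mathbb R^k$ and $n=m+k$. Give $\mathbb H=\{(r,z):r>0,\ z\in\mathbb R^k\}$ the hyperbolic metric. Its volume is $d\mathrm{vol}=r^{-k-1}dr\,dz$, and
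$$\delta:=\cosh(\text{distance})=\frac{r^2+r'^2+|z-z'|^2}{2rr'}.$$
Let $Y=L^p(\gamma)$, and let $X=X_{p,\beta}$ be the space of functions $u:\mathbb H\to Y$ with
$$\|u\|^p=\int\|r^{\beta-k/2}u\|_Y^p\,\frac{dr}r\,dz<\infty .$$
Its dual under the pairing $d\mathrm{vol}\,d\omega$ is $X_{p',-\beta}$.

For $x=(r\omega,z)$ and $y=(r'\omega',z')$ on $\partial\Omega$,
$$|x-y|^2=2rr'(\delta-\omega\cdot\omega'),\qquad (y-x)\cdot N(y)=-r\,\omega\cdot N(\omega'),$$
and $d\sigma=r^{n-1}d\mathrm{vol}\,d\omega$. Hence $f\mapsto r^{n/2-1}f$ is an isometry of $L^p(r^ad\sigma)$ onto $X$. It carries $D$ to the operator $A$ whose kernel with respect to $d\mathrm{vol}\,d\omega$ is
$$
G(\delta;\omega,\omega')=-\frac{2}{|S^{n-1}|}\,\frac{\omega\cdot N(\omega')}{(2\delta-2\,\omega\cdot\omega')^{n/2}} .
$$
This depends on the hyperbolic variables only through their distance. Likewise $A'=r^{n/2}D'r^{-n/2}$.

### Radial kernels

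For a Bochner measurable $F:(1,\infty)\to\mathcal B(Y)$, put $T_Fu=\int F(\delta)u\,d\mathrm{vol}$ and
$$
\widehat F(\nu)=\int_{\mathbb R}\int_{\mathbb R^k}F(\cosh t+\tfrac12|w|^2)\,e^{\nu t}\,dw\,dt .
$$
For $b\ge0$, let $\|F\|_b$ be the same integral with $\|F(\cdot)\|$ in place of $F$ and with $\nu=b$. Let $\mathcal W_b$ be the space of $F$ for which it is finite.

The substitution $r'=re^{-t}$, $z'=z+\sqrt{rr'}\,w$ gives
$$
T_F(r^{k/2-\nu}g)=r^{k/2-\nu}\widehat F(\nu)g,\qquad g\in Y. \tag{2}
$$
Young's inequality, first in $z$ and then in $\log r$, gives the first of the bounds
$$
\|T_F\|_{X\to X}\le\|F\|_b\quad(|\beta|\le b),\qquad \|\widehat F(\nu)\|\le\|F\|_b\quad(|\operatorname{Re}\nu|\le b). \tag{3}
$$
The second is immediate.

If $F_1,F_2\in\mathcal W_b$, the kernel of $T_{F_1}T_{F_2}$ is invariant under isometries, so it is again a function of $\delta$. By (2) and Tonelli's theorem, it lies in $\mathcal W_b$ and has transform $\widehat F_1\widehat F_2$.

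Let
$$L=\Delta_{\mathbb H}+k^2/4=r^{k/2}\big((r\partial_r)^2+r^2\Delta_z\big)r^{-k/2}.$$
For $k\ge1$ we use two standard facts [H].

* **Mean values.** If $Lu=\nu^2u$, the mean of $u$ over a sphere is its value at the centre times a factor depending only on $\nu$ and the radius. By comparison with (2), $T_Fu=\widehat F(\nu)u$ for bounded $F$ of bounded support.
* **Plancherel theorem.** On $L^2(\mathbb H)$, $\sqrt{-L}$ is unitarily equivalent to multiplication by $\tau$ on $L^2((0,\infty),d\tau;\ell^2)$. Also $T_F=\widehat F(i\sqrt{-L})$ for scalar $F\in C_c^\infty$.

By (3), the last identity extends to scalar $F\in\mathcal W_0$. Applying it to matrix coefficients shows that $\widehat F$ determines $T_F$.

### The symbol of $A$

We have
$$|S^{n-1}|^{-1}\int_{\mathbb R^k}(c^2+|w|^2)^{-n/2}dw=|S^{m-1}|^{-1}c^{-m}.$$
So the transform of $G$, taken for fixed $\omega,\omega'$, is the kernel (1), *whatever $k$ is*.

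Since $G$ may be singular at $\delta=1$, we truncate it. For $M>0$, let $A_M$ have kernel $G1_{\delta\le\cosh M}$, and let $H_M(\nu)$ be the transform of this kernel.

**Lemma 7.** *Let $|\beta|\le b<m/2$ and $|\operatorname{Re}\nu|\le b$.*

*(a) The operators $A,A_M$ on $X$ and $H(\nu),H_M(\nu)$ on $Y$ are bounded uniformly in $M$ and $\nu$, even when their integrands are replaced by absolute values. The functions $H,H_M$ are holomorphic, and (2) holds for $A$ and $A_M$.*

*(b) As $M\to\infty$, $A_M\to A$ and $H_M(\nu)\to H(\nu)$ in norm, uniformly in $\nu$. As $M\to0$, $A_M$ and $H_M(\nu)$ tend strongly to $0$.*

*(c) $H(\nu)-H(0)$ is compact.*

*Proof.* The tail $G1_{\delta>\cosh M}$ is $O(\delta^{-n/2})$. So it lies in $\mathcal W_b$, with norm tending to $0$ as $M\to\infty$.

The absolute kernel of $A_1$ is bounded for $a=0$ by Lemma 5. It is then bounded for every $a$, because $r/r'$ is bounded above and below on its support. Apply it to $r^{k/2-b}|g|$ cut off to a ball of radius $2$, and evaluate on the concentric unit ball. By (2), this bounds $H_1(\nu)$ in the absolute sense. Parts (a) and (b) now follow from (3) and dominated convergence.

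For (c), split the integral in (1) at $|t|=\varepsilon$. The outer part of $H(\nu)-H(0)$ has a bounded kernel, so it is compact. The inner part has norm $O(\varepsilon)$ by (a). ∎

Let $\mathcal S_b$ be the class of even $\mathcal B(Y)$-valued functions that are holomorphic near the strip $|\operatorname{Re}\nu|\le b$ and are $O((1+|\nu|)^{-j})$ on it for every $j$.

**Lemma 8.** *Let $k\ge1$ and $|\beta|<b<m/2$.*

*(a) Every $\Theta\in\mathcal S_b$ equals $\widehat F$ for some $F\in\mathcal W_{|\beta|}$. We write $\operatorname{Op}(\Theta)=T_F$.*

*(b) If $\Theta_j\in\mathcal S_b$ satisfy the decay bounds uniformly and $\Theta_j(\nu)\to0$ strongly for each $\nu$, then $\operatorname{Op}(\Theta_j)\to0$ strongly.*

*(c) $\operatorname{Op}(\Theta)A=\operatorname{Op}(\Theta H)$.*

*Proof.* (a) The function
$$e(t)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=0}\Theta(\nu)e^{-\nu t}d\nu$$
is smooth and even. Shifting the contour shows that all its derivatives are $O(e^{-b|t|})$. Thus $e(t)=F_0(\cosh t)$, where $F_0\in C^\infty[1,\infty)$ and $F_0^{(j)}(s)=O(s^{-b-j})$. Put
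$$
F(s)=\begin{cases}(-2\pi)^{-l}F_0^{(l)}(s),&k=2l,\\[2pt] (-2\pi)^{-l}\int_{\mathbb R}F_0^{(l)}(s+\frac12w^2)\,dw,&k=2l-1.\end{cases}
$$
Then $F(s)=O(s^{-b-k/2})$, so $F\in\mathcal W_{|\beta|}$. The identity $\int_{\mathbb R^2}f(s+\frac12|w|^2)dw=2\pi\int_s^\infty f$ gives $\int_{\mathbb R^k}F(s+\frac12|w|^2)dw=F_0(s)$. Hence $\widehat F=\Theta$.

(b) The kernels just constructed are uniformly $O(s^{-b-k/2})$ and tend strongly to $0$ for each $s>1$. Dominated convergence and (3) give the claim on elementary tensors, which span a dense subspace of $X$.

(c) The kernel of $A-A_M$ lies in $\mathcal W_b$, so
$$\operatorname{Op}(\Theta)(A-A_M)=\operatorname{Op}(\Theta(H-H_M)).$$
Let $M\to0$, using (b) and Lemma 7. ∎

Everything in this section applies equally to $A'$ on $X_{p',-\beta}$, with symbol $H(\nu)'$.

## 4. Proof of Theorem 1

We use induction on $m$, for all $k$ simultaneously. At points with $r>0$, the tangent cones of $\Omega$ are $C^\omega\times\mathbb R^{k+1}$. Their unweighted $L^p$ spectra are $\Sigma_p(C^\omega)$. For $m>2$ this is the induction hypothesis. For $m=2$ these cones are half-spaces, on which $D=0$. Thus
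$$
E_p(C)=\bigcup_{x\in\partial\Omega,\ r>0}\sigma(D_{\Omega_x};L^p). \tag{4}
$$

### 4.1 An a priori estimate

For $0<\varepsilon<1$, let $Q_\varepsilon$ have a smooth, nonnegative, scalar radial kernel of mass one, supported at distances at most $\varepsilon$. Then $Q_\varepsilon$ and $Q_\varepsilon'$ tend strongly to $I$ as $\varepsilon\to0$. The symbol $q_\varepsilon$ is the Laplace transform of an even $C_c^\infty$ function, so it lies in every $\mathcal S_b$.

Let $B_R\subset\mathbb H$ be the ball of radius $R$ about $(1,0)$, and write $|u|_R=\|1_{B_R}u\|$.

**Proposition 9.** *Let $\lambda\notin E_p(C)$.*

*(a) For some $c$ and $\varepsilon$,*
$$\|u\|\le c\|(A-\lambda)u\|+c\|Q_\varepsilon u\|,\qquad u\in X. \tag{5}$$
*The same holds for $A'$.*

*(b) For $|\operatorname{Re}\nu|<m/2$, the operator $H(\nu)-\lambda$ is Fredholm of index zero, and its inverse is meromorphic in $\nu$. In each strip $|\operatorname{Re}\nu|\le b<m/2$, the inverse has finitely many poles and is uniformly bounded for large $|\operatorname{Im}\nu|$.*

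*Proof.* By (4), Lemma 6(b) applies with $V=B_2\times\gamma$ and $Z=\overline{B_1}\times\gamma$. Transfer $P$ and $\psi$ to $X$, extending them by zero. For $M\ge1$ put
$$R_M=P(A_M-\lambda)-\psi .$$
Then $R_M=R_M1_{B_{M+2}}$. Moreover $R_M$ is compact, because $1_{Z_1}(A_M-A1_V)$ has a bounded kernel with compact support. Hence $\|R_M(I-Q_\varepsilon)\|\to0$ as $\varepsilon\to0$.

So for every $M\ge1$ and $\eta>0$ there is an $\varepsilon$ such that
$$
|u|_1\le\|P\|\,|(A_M-\lambda)u|_2+\eta|u|_{M+3}+\|R_M\|\,|Q_\varepsilon u|_{M+2}. \tag{6}
$$
This holds for every locally $L^p$ function $u$, and $\|P\|$ does not depend on $M$.

(a) Apply (6) to $u_{t,y}(r,z)=t^{\beta-k/2}u(tr,tz+y)$. This operation commutes with $A_M$ and $Q_\varepsilon$. By Fubini's theorem,
$$\iint|u_{t,y}|_R^p\,\frac{dt}t\,dy=v_R^p\|u\|^p,\qquad v_R^p=\int_{B_R}\frac{dr}r\,dz.$$
Taking $L^p(\frac{dt}t\,dy)$ norms therefore gives
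$$v_1\|u\|\le v_2\|P\|\,\|(A_M-\lambda)u\|+\eta v_{M+3}\|u\|+v_{M+2}\|R_M\|\,\|Q_\varepsilon u\|.$$
Choose $M$ with $v_2\|P\|\|A-A_M\|<v_1/4$, and then $\eta$ with $\eta v_{M+3}<v_1/4$. This proves (5). For $A'$, use $P'$.

(b) Apply (6) to $u=r^{k/2-\nu}g$ with $|\operatorname{Re}\nu|\le b$. Here $|u|_R$ is comparable to $\|g\|$, with constants that depend on $R$ but not on $\nu$. Use (2) and Lemma 7(b), and choose first $M$ and then $\eta$ as above. We get
$$\|g\|\le c\|(H(\nu)-\lambda)g\|+c|q_\varepsilon(\nu)|\,\|g\| .$$
For large $|\operatorname{Im}\nu|$ the last term can be absorbed. The same holds for $H(\nu)'$. So for such $\nu$ the operator $H(\nu)-\lambda$ is invertible, with uniformly bounded inverse. Lemma 7(c) and the analytic Fredholm theorem give the rest. ∎

The poles in (b) are exactly the $\nu$ for which $\lambda$ is an eigenvalue of $H(\nu)$, or equivalently of $H(\nu)'$.

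### 4.2 Invertibility outside the stated set

Let $k\ge1$ and $\lambda\notin E_p(C)\cup\widehat\Lambda_p(C,\beta)$. By Proposition 9(b), there is $b\in(|\beta|,m/2)$ such that
$$\Theta=q_\varepsilon(H-\lambda)^{-1}\in\mathcal S_b .$$
Lemma 8 gives $Q_\varepsilon=\operatorname{Op}(\Theta)(A-\lambda)$. Inserting this in (5) shows that $A-\lambda$ is bounded below. The same argument applies to $A'-\lambda$, so $A-\lambda$ is invertible.

Let $k=0$ and $\lambda\notin E_p(C)\cup\Lambda_p(C,\beta)$. The same function $\Theta$ is now holomorphic and rapidly decreasing in a strip about the line $\operatorname{Re}\nu=\beta$. Define
$$\operatorname{Op}(\Theta)u(r)=\int_{\mathbb R}e(t)u(re^{-t})\,dt,\qquad e(t)=\frac1{2\pi i}\int_{\operatorname{Re}\nu=\beta}\Theta(\nu)e^{-\nu t}d\nu .$$
This is bounded on $X$, since $e^{\beta t}e(t)$ decays exponentially. The ordinary convolution theorem, with the truncation used in Lemma 8(c), again gives $Q_\varepsilon=\operatorname{Op}(\Theta)(A-\lambda)$. As $H$ is even, this also works for $A'$ on the line $\operatorname{Re}\nu=-\beta$. Invertibility follows as before.

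### 4.3 The stated set lies in the spectrum

*Points of $E_p(C)$.* By (4), Lemma 6(a) and invariance under dilations and translations, there are unit vectors $u_j$ concentrating at a point of $B_1\times\gamma$ with $|(A-\lambda)u_j|_2\to0$, or else the same holds for $A'$. Outside $B_2$ we have $(A-\lambda)u_j=(A-A_1)u_j$. This tends to $0$, because $u_j\to0$ weakly and $(A-A_1)1_{B_1}$ is compact by Lemma 7(b). The argument for $A'$ is the same. So $\lambda\in\sigma(A)$.

*The lines $\operatorname{Re}\nu=\pm\beta$.* Suppose $H(\nu)g=\lambda g$ with $g\ne0$. By evenness we may take $\operatorname{Re}\nu=\beta$. Let
$$u_j=1_{O_j}r^{k/2-\nu}g,\qquad O_j=\{|\log r|<j,\ |z|<e^{2j}\}.$$
Outside the hyperbolic $M$-neighbourhood of $\partial O_j$ we have $A_Mu_j=H_M(\nu)u_j$. With respect to $\frac{dr}r\,dz$, that neighbourhood has measure $o(|O_j|)$. On it, $\|r^{\beta-k/2}A_Mu_j\|_Y$ is bounded, by Lemma 7(a). Hence
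$$\limsup_{j\to\infty}\frac{\|(A-\lambda)u_j\|}{\|u_j\|}\le\|A-A_M\|+\|H(\nu)-H_M(\nu)\| .$$
Letting $M\to\infty$ gives $\lambda\in\sigma(A)$.

*The open strip, for $k\ge1$.* Suppose $H(\nu)g=\lambda g$ with $g\neq 0$ and $|\operatorname{Re}\nu|<\beta$. Let $\mathcal Z$ be one of the modified Bessel functions $I_\nu,K_\nu$. For $\varphi\in C_c^\infty(\mathbb R^k\setminus\{0\})$ put
$$
e_{\mathcal Z}(r,z)=\int\mathcal Z(r|\xi|)\varphi(\xi)e^{iz\cdot\xi}d\xi . \tag{7}
$$
Then $u=r^{k/2}e_{K_\nu}\,g$ satisfies $Lu=\nu^2u$, and $u\ne0$ if $\varphi\ne0$.

The norm $\|e_{K_\nu}(r,\cdot)\|_p$ is $O(r^{-|\operatorname{Re}\nu|}|\log r|)$ as $r\to0$ and decays exponentially as $r\to\infty$. So $u\in X$. The mean value property gives
$$(A_M-A_{1/M})u=(H_M(\nu)-H_{1/M}(\nu))u .$$
Letting $M\to\infty$, we get $Au=\lambda u$.

If instead $|\operatorname{Re}\nu|<-\beta$ and $\lambda\notin E_p(C)$, then $\lambda$ is also an eigenvalue of $H(\nu)'$. The same construction gives an eigenfunction of $A'$.

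This proves the formula for $\sigma(D)$.

Finally, the isometries $u\mapsto t^{k/p}u_{t,0}$ commute with $A$ and tend weakly to $0$ as $t\to\infty$. So $\ker(A-\lambda)$ is trivial or infinite-dimensional, and likewise for $A'$. Hence $A-\lambda$ is Fredholm only when it is invertible.

### 4.4 There are no other eigenvalues

**Lemma 10.** *Let $k\ge1$ and $\operatorname{Re}\nu\ge\max(\beta,0)$. If $w\in X$ and $Lw=\nu^2w$, then $w=0$.*

*Proof.* We may assume that $w$ is scalar. Put $v=r^{-k/2}w$. Since $r\partial_r$ is a unit vector field on $\mathbb H$, interior elliptic estimates give $r\partial_rw\in X$. So
$$\mathcal N(r)=\|v(r,\cdot)\|_p+\|r\partial_rv(r,\cdot)\|_p$$
satisfies $r^\beta\mathcal N\in L^p(dr/r)$.

The functions (7) are Schwartz in $z$ and solve the same equation as $v$. Therefore
$$W_{\mathcal Z}=\int_{\mathbb R^k}(v\,r\partial_re_{\mathcal Z}-e_{\mathcal Z}\,r\partial_rv)\,dz$$
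does not depend on $r$. For $r\le1$ we have
$$|W_{I_\nu}|\le cr^{\operatorname{Re}\nu}\mathcal N(r)\le cr^\beta\mathcal N(r).$$
For $r\ge1$ we have $|W_{K_\nu}|\le cr^\beta\mathcal N(r)$, by exponential decay. Hence both constants vanish, for every $\varphi$.

On $\xi\ne0$, the Fourier transforms in $z$ of $v$ and $r\partial_rv$ thus satisfy two homogeneous linear equations with smooth coefficients. The determinant is the nonzero Wronskian of $I_\nu$ and $K_\nu$. So for almost every $r$, the Fourier transform of $v(r,\cdot)\in L^p$ is supported at the origin. This forces $v=0$. ∎

Now let $k\ge1$, $\lambda\notin E_p(C)$ and $Au=\lambda u$. Suppose that $(H-\lambda)^{-1}$ has no pole with $|\operatorname{Re}\nu|<\beta$. Fix $b\in(|\beta|,m/2)$.

There is a polynomial $\Pi(\nu^2)=\prod_j(\nu^2-\nu_j^2)$, with $\operatorname{Re}\nu_j\ge\max(\beta,0)$, that cancels all the poles in $|\operatorname{Re}\nu|\le b$. Lemma 8 with $\Theta=q_\varepsilon\Pi(\nu^2)(H-\lambda)^{-1}$ gives $\operatorname{Op}(q_\varepsilon\Pi(\nu^2))u=0$.

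The operator $L^jQ_\varepsilon$ has a smooth, compactly supported radial kernel, whose symbol is $\nu^{2j}q_\varepsilon$ by (2). Hence $\Pi(L)Q_\varepsilon u=0$, and all $L^jQ_\varepsilon u$ lie in $X$. Repeated use of Lemma 10 gives $Q_\varepsilon u=0$. Letting $\varepsilon\to0$, we get $u=0$.

The same argument applies to $A'$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Here $\gamma$ consists of two points and $E_p(C)=\{0\}$. By (1),
$$
H(\nu)=h_\alpha(\nu)\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{since}\qquad
h_\alpha(\nu)=\frac{\sin\alpha}{\pi}\int_{\mathbb R}\frac{e^{\nu t}\,dt}{2\cosh t-2\cos\alpha}. \tag{8}
$$

**(a)** The spectrum is given by Theorem 1. By (3), $\|D\|\le\|G\|_{|\beta|}=|h_\alpha(\beta)|$. Equality holds because $h_\alpha(\beta)\in\sigma(D)$.

**(b)** Theorem 1 covers $\lambda\ne0$. Suppose that $Au=0$, and fix $b\in(|\beta|,1)$. On $|\operatorname{Re}\nu|\le b$, the function $h_\alpha$ has no zeros and $1/h_\alpha$ grows at most exponentially. So $e^{t\nu^2}q_\varepsilon H^{-1}\in\mathcal S_b$ for $t>0$, and Lemma 8(c) gives $\operatorname{Op}(e^{t\nu^2}q_\varepsilon)u=0$. Let $t\to0$, using Lemma 8(b), and then let $\varepsilon\to0$. We get $u=0$. The same applies to $A'$.

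**(c)** On $L^2(r\,d\sigma)$, $D'$ is unitarily equivalent to $A'$ on $X_{2,0}$, and hence to
$$h_\alpha(i\sqrt{-L})\oplus\big(-h_\alpha(i\sqrt{-L})\big).$$
The function $|h_\alpha(i\tau)|=\sinh(|\pi-\alpha|\tau)/\sinh(\pi\tau)$ is a diffeomorphism of $(0,\infty)$ onto $(0,c)$. The claim for $L^2(r\,d\sigma)$ follows from the Plancherel theorem.

For the energy space we use these facts from [P, Sections 4 and 5]:

* In graph coordinates $\mathcal E\simeq\dot H^{-1/2}(\mathbb R^2)$, and the compactly supported $L^2$ functions are dense in it.
* $D'$ is bounded and self-adjoint on $\mathcal E$.
* There is a $D'$-invariant space of functions $\mathcal D\subset\mathcal E$, containing the compactly supported $L^2$ functions, on which $D'$ is given by its integral.

Let $\mathcal G$ be the closure of $\{(f,f):f\in\mathcal D\cap L^2(r\,d\sigma)\}$ in $L^2(r\,d\sigma)\oplus\mathcal E$. It is invariant under the self-adjoint operator $D'\oplus D'$. The two coordinate projections of $\mathcal G$ have dense range, and they intertwine this operator with the two realisations of $D'$.

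Both projections are injective. Indeed, if $(f,g)\in\mathcal G$, then $f=g$ as distributions off the edge. So $g=0$ implies $f=0$. If $f=0$, then $g$ is supported on a line, so $\hat g$ is a polynomial in the transverse frequency. Since $\int|\hat g|^2|\xi|^{-1}d\xi<\infty$, it follows that $g=0$.

Finally, if a bounded injective operator with dense range intertwines two bounded self-adjoint operators, then so does the unitary factor in its polar decomposition. Both realisations are therefore unitarily equivalent to $(D'\oplus D')|_{\mathcal G}$. ∎

## 6. Proof of Theorem 4

Write $\mathbb D$ for the open unit disc. For a cone $C\subset\mathbb R^m$, put $C_+=C$, $C_-=\mathbb R^m\setminus\overline C$ and $S_\pm=C_\pm\cap S^{m-1}$.

### 6.1 Necessity

**Lemma 11.** *If $C_\pm$ is disconnected, then $\pm1$ is an eigenvalue of $H(\frac{m-2}2)$, with a bounded eigenfunction.*

*Proof.* Let $C_1,C_2$ be distinct components of $C$, and let $\vartheta_j=|C_j\cap S^{m-1}|/|S^{m-1}|$. Apply Gauss' formula to $C_j\cap\{|x|<R\}$ and let $R\to\infty$. This gives
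$$D1_{\partial C_j}=1_{\partial C_j}-2\vartheta_j\quad\text{a.e. on }\partial C.$$
So $\vartheta_21_{\partial C_1}-\vartheta_11_{\partial C_2}$ is nonzero, homogeneous of degree $0$, and fixed by $D$. Passing from $C_+$ to $C_-$ changes the sign of $D$. ∎

Suppose that $(M_2)$ fails at $x$. Then $m(x)=2$ and $k=n-2\ge1$. The exponent $\nu=0$ lies in every strip, so Theorems 1 and 3 give $r_{\rm ess}\ge1$ for every $p$.

Suppose that $(M_3)$ fails at a point with $m(x)=3$, and that $p=2$. The exponent is then $\nu=1/2=\beta_3$, and again $r_{\rm ess}\ge1$.

### 6.2 Eigenvalues of the symbol

**Lemma 12.** *Let $m\ge3$ and $|\operatorname{Re}\nu|\le\frac{m-2}2$. Let $\lambda$ be an eigenvalue of $H(\nu)'$ on $L^2(\gamma)$ with $|\lambda|\ge1$. Then $\lambda\in\{1,-1\}$, $\nu=\pm\frac{m-2}2$, and one of $C_+,C_-$ is disconnected.*

*Proof.* Let $H(\nu)'g=\lambda g$ with $g\ne0$. We may assume that $\operatorname{Re}\nu\ge0$. Put $\kappa=\nu-\frac{m-2}2$ and $f=r^{\kappa-1}g$. By (2), $D_C'f=\lambda f$.

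Let $\Phi$ be the fundamental solution of $-\Delta$ on $\mathbb R^m$, and set
$$\mathbf e(x)=\int_{\partial C}\nabla\Phi(x-y)f(y)\,d\sigma(y).$$
The integral converges at $0$ and at $\infty$, since $2-m<\operatorname{Re}\kappa<1$. The field $\mathbf e$ is curl-free and homogeneous of degree $\kappa-1$. It lies in $L^2_{\rm loc}(\mathbb R^m\setminus\{0\})$, because compactly supported $L^2$ densities on hyperplanes belong to $H^{-1}$.

We have $\nabla(x\cdot\mathbf e)=\kappa\mathbf e$, and $\mathbb R^m\setminus\{0\}$ is simply connected. Hence
$$\mathbf e=\nabla\big(r^\kappa v(\omega)+c\log r\big),\qquad v\in H^1(S^{m-1}),$$
where $c=0$ unless $\kappa=0$.

For a test function $\varphi$ and almost every $y\in\partial C$, Green's formula gives
$$\int_{C_\pm}\nabla\Phi(x-y)\cdot\nabla\varphi(x)\,dx=\tfrac12(\varphi\mp D\varphi)(y).$$
By Fubini's theorem, for $\varphi$ supported away from $0$,
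$$
\int_{C_\pm}\mathbf e\cdot\nabla\varphi=\frac{1\mp\lambda}2\int_{\partial C}f\varphi . \tag{9}
$$
Take $\varphi=\eta(r)w(\omega)$ and integrate by parts in $r$. With $\mu=\nu^2-(\frac{m-2}2)^2$, we obtain
$$
\int_{S_\pm}\big(\nabla v\cdot\nabla w-\mu vw-(m-2)cw\big)=\frac{1\mp\lambda}2\int_\gamma gw . \tag{10}
$$
By the trace theorem on great spheres, (10) holds for all $w\in H^1(S^{m-1})$.

If $c\ne0$, then $\mu=0$, and $w=1$ gives $\lambda=(|S_-|-|S_+|)/|S^{m-1}|\in\mathbb D$. So $c=0$. Taking $w=\bar v$, we get
$$J_\pm:=\int_{S_\pm}\big(|\nabla v|^2-\mu|v|^2\big)=\frac{1\mp\lambda}2J,\qquad J=\int_\gamma g\bar v .$$

The hypothesis on $\nu$ implies that $\mu=0$ or $\operatorname{Re}\mu<0$. So $J_+$ and $J_-$ lie in a common closed sector of opening less than $\pi/2$. They are not both zero, since otherwise the sum of the two identities (10) would give $g=0$. Hence $J=J_++J_-\ne0$ and
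$$\lambda=\frac{J_--J_+}{J_-+J_+}.$$
If both were nonzero, we would have $\operatorname{Re}(J_+\overline{J_-})>0$ and $|\lambda|<1$. So one of them vanishes, and $\lambda\in\{1,-1\}$. Say $J_+=0$; the other case is symmetric.

If $\mu\ne0$, then $v=0$ on $S_+$. Its trace on $\gamma$ then vanishes and $J=0$, a contradiction. So $\mu=0$, and (10) with $w=1$ gives $\int_\gamma g=0$. If $S_+$ were connected, $v$ would be constant on $S_+$ and hence on $\gamma$, so again $J=0$. Thus $C_+$ is disconnected. ∎

### 6.3 Sufficiency in (a) and (b)

The tangent cones of $\Omega_x$ are linear images of tangent cones of $\Omega$. So $(M_j)$ passes from $\Omega$ to each $\Omega_x$, and likewise from a cone $C$ to each $C^\omega$.

By Theorem 1, $\sigma(D_{\Omega_x};L^p)\subset\Sigma_p(\Omega_x)$. The essential spectrum is compact. By Theorem 3 it therefore suffices to prove the following for polyhedral cones $C\subset\mathbb R^m$.

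1. Under $(M_2)$, $\Sigma_2(C)\subset\mathbb D\cup\{\pm1\}$.
2. Under $(M_3)$, $\Sigma_2(C)\subset\mathbb D$.
3. Under $(M_2)$, $\Sigma_p(C)\subset\mathbb D$ for $p>2$.

We use induction on $m$. If $m=2$, then $C$ is a sector, possibly a half-plane. For $|\operatorname{Re}\nu|\le1/2$, formula (8) gives
$$|h_\alpha(\nu)|\le|h_\alpha(1/2)|=|\cos(\alpha/2)|<1 .$$
This proves all three statements for $m=2$.

Let $m\ge3$ and $p=2$, so that $\beta_m=1/2\le\frac{m-2}2$, with equality only for $m=3$. By Proposition 9(b), an eigenvalue of $H(\nu)$ outside $E_2(C)$ is an eigenvalue of $H(\nu)'$. Statements 1 and 2 now follow from the induction hypothesis and Lemma 12. For statement 2 with $m=3$, we use that $(M_3)$ at the vertex makes $C_\pm$ connected.

Let $m\ge3$ and $p>2$, so that $|\beta_m|<\frac{m-2}2$. By induction, $E_p(C)\subset\mathbb D$ and $E_2(C)\subset\mathbb D\cup\{\pm1\}$. Consider $\nu$ in the open strip $|\operatorname{Re}\nu|<\frac{m-2}2$.

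Suppose that $\lambda\notin\mathbb D\cup\{\pm1\}$ lies in the spectrum of $H(\nu)$ on $L^p(\gamma)$. By Proposition 9(b), it is an eigenvalue on $L^p(\gamma)\subset L^2(\gamma)$, and hence an eigenvalue of $H(\nu)'$ on $L^2(\gamma)$. This contradicts Lemma 12. Again by Proposition 9(b), the points $\pm1$ lie in the $L^p$ spectrum for only finitely many $\nu$ in the strip.

So the spectral radius of $H(\nu)$ on $L^p(\gamma)$ is at most $1$ on the strip, and less than $1$ outside a finite set. The spectral radius of a holomorphic operator function is subharmonic [V]. By the maximum principle it is less than $1$ throughout the strip. This proves statement 3.

### 6.4 Proof of (c)

Since $D1=1$, the space $L^q_0$ is invariant under $D'$. Let $|\lambda|\ge1$. By (a) and (b), $D'-\lambda$ is Fredholm of index zero on $L^q$, and hence on $L^q_0$.

Suppose first that $f\in L^2_0$ and $D'f=\lambda f$. Let $U$ be the single layer potential of $f$, and write $\Omega_+=\Omega$ and $\Omega_-=\mathbb R^n\setminus\overline\Omega$. The Green identity behind (9), with test functions approximating $\bar U$, gives
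$$\int_{\Omega_\pm}|\nabla U|^2=\frac{1\mp\lambda}2\int_{\partial\Omega}f\bar U .$$
As $|\lambda|\ge1$, one of the two energies vanishes. By connectedness, the trace of $U$ on $\partial\Omega$ is constant. Since $f$ has mean zero, both energies vanish, and so $f=0$.

Thus $D'-\lambda$ is invertible on $L^2_0$, and by duality $D-\lambda$ is invertible on $L^2/\mathbb C$. For $q\le2$ it follows that $D-\lambda$ is injective on $L^{q'}/\mathbb C$. Having index zero, it is invertible there. By duality, $D'-\lambda$ is invertible on $L^q_0$. ∎
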